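\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{innermthm}{Theorem}
\newenvironment{mthrm}[1]{\renewcommand\theinnermthm{#1}\innermthm}{\endinnermthm}
\newtheorem{innermcor}{Corollary}
\newenvironment{mcoro}[1]{\renewcommand\theinnermcor{#1}\innermcor}{\endinnermcor}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[lemm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathbb{N}}

\title[Vanishing and Hausdorffness of asymptotic cohomology]{An elementary approach to vanishing and Hausdorffness of asymptotic cohomology}
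\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marchand and Nowak proved that if reduced asymptotic cohomology vanishes in some degree, then asymptotic cohomology vanishes in that degree and is Hausdorff in the next one.
We give a short proof, consisting of one diagonal argument and one geometric series.
It uses neither duality nor the Open Mapping Theorem, and it also covers almost-actions.
The inequality behind the proof yields their other results as well: the description of the diagonal case by bounded cohomology and, through a midpoint computation, the theorems in degrees $1$ and $2$ for uniformly convex coefficients.
\end{abstract}

\maketitle

\section{Introduction}

When the cochains of a cohomology theory form Banach spaces, there are two notions of vanishing: every cocycle may be a coboundary, or merely a limit of coboundaries.
The second notion, vanishing of \emph{reduced} cohomology, is in general much weaker.
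Ultraproducts are known to bring the two closer together.
Limiting arguments of this kind lie behind Shalom's characterisation of property (T) \cite{shalom} and its higher-degree versions by Bader and Sauer \cite{bs-unitary,bs-rank}.

\medskip

In the \emph{asymptotic cohomology} $H^\bullet_a$ of Glebsky, Lubotzky, Monod, and Rangarajan \cite{glmr}, a tool for proving uniform stability of groups (see also \cite{ffr}), the cochain spaces are themselves ultraproducts.
Marchand and Nowak \cite{mn} discovered that the two notions of vanishing then coincide.
Their main theorem is the equivalence of the first three assertions below.
We add a fourth, through which our proof passes.

\begin{mthrm}{A}
Consider a discrete group $\Gamma$, an asymptotic Banach $\Gamma$-module $\E=(E_k)_{k\in\N}$, and a degree $n\geq0$. The following are equivalent:
\begin{enumerate}
\item $\bar H^n_a(\Gamma;\E)=0$.
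\item $H^n_a(\Gamma;\E)=0$.
\item $H^n_a(\Gamma;\E)=0$ and $H^{n+1}_a(\Gamma;\E)$ is Hausdorff.
\item There is an integer $m\geq1$ such that, for almost every $k$, every cochain $b\in C^n_b(\Gamma;E_k)$ admits $a\in C^{n-1}_b(\Gamma;E_k)$ with
\[
\|a\|\leq m\|b\|\quad\text{and}\quad\|b-\dd a\|\leq\left(1-\tfrac1m\right)\|b\|+m\|\dd b\|.
\]
\end{enumerate}
\end{mthrm}

The only earlier proof that we know of is the one in \cite{mn}.
It attaches to each operator a closedness constant, which is finite exactly when the image is closed, by the Open Mapping Theorem.
This constant is estimated under ultraproducts and, using the Hahn--Banach Theorem, under duality.
An exactness lemma for ultraproducts and a reduction to injective operators with dense image then lead to a quantitative form of a lemma of Bader and Sauer \cite[Lemma 32]{bs-rank}, which is applied to each of the two relevant differentials.

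We treat both differentials at once, and need none of these steps.
Assertion (iv) asks only that an almost-cocycle can be made \emph{slightly} shorter by subtracting a coboundary.
The request is so weak that counterexamples to it, as $m\to\infty$, are already a cocycle at distance $1$ from all coboundaries.
On the other hand, the shortening can be repeated, and this gives both halves of (iii).
These two observations, Lemmas \ref{lemm:diagonal} and \ref{lemm:iteration}, are the whole proof.
Since they do not require the individual factors to be complexes, they also apply to the almost-actions that occur in stability problems (Remark \ref{remk:almost}).

\medskip

For a constant sequence of modules, (iv) no longer involves an ultrafilter, and we recover the comparison with \emph{bounded cohomology} obtained in \cite{mn}.

\begin{mthrm}{B}
For a Banach module $E$ over a discrete group $\Gamma$ and $n\geq0$, we have $H^n_a(\Gamma;E)=0$ if and only if $H^n_b(\Gamma;E)=0$ and $H^{n+1}_b(\Gamma;E)$ is Hausdorff.
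\end{mthrm}

The ``if'' direction goes back to \cite[Proposition 4.2.9]{glmr}, in degree $2$ with trivial coefficients.

\medskip

In degree $1$, assertion (iv) can be checked by hand when the coefficients are uniformly convex.
This gives the two remaining results of \cite{mn}.

\begin{mthrm}{C}
Every uniformly convex asymptotic Banach module $\E$ over a discrete group $\Gamma$ satisfies $H^1_a(\Gamma;\E)=0$.
\end{mthrm}

\begin{mcoro}{D}
For every uniformly convex Banach module $E$ over a discrete group $\Gamma$, the space $H^2_b(\Gamma;E)$ is Hausdorff.
\end{mcoro}

In \cite{mn}, Theorem C rests on a continuity theorem for Chebyshev centres.
As we only have to shorten a cochain slightly, the midpoint of a single segment can replace the centre.
Earlier cases of Corollary D are due to Matsumoto and Morita \cite{mm} and Ivanov \cite{ivanov} for $E=\mathbb R$; Monod \cite[Corollary 11.4.2]{monod} treated all separable modules over finitely generated groups.

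\subsection*{Sources of the method}
Extracting a non-zero class in an ultraproduct from the failure of a uniform estimate is the idea of Bader and Sauer that is also used in \cite{mn}.
Our diagonal argument is an instance of the countable saturation of ultraproducts \cite{bbhu}.
The iteration is the successive approximation from the classical proof of the Open Mapping Theorem; a similar scheme is used for stability in \cite{kazhdan,glmr}.
Quantitative forms of exactness related to (iv) include the uniform boundary condition of \cite{mm}, the estimates for Banach complexes used in spectral theory \cite{muller}, and the exactness of normed complexes of Clausen and Scholze \cite[Lecture IX]{scholze}.
The midpoint step adapts the usual proof that uniformly convex spaces have normal structure \cite{bm,goebel}.
Our contribution is the choice of (iv) as an intermediate statement, and the short proofs that result from it.

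\subsection*{Outline of the paper}
Section \ref{sec:background} fixes the definitions.
Section \ref{sec:exactness} contains the iteration, and Section \ref{sec:vanishing} the diagonal argument and the proofs of Theorems A and B.
Theorem C and Corollary D are proved in Section \ref{sec:low}.

\section{Background}\label{sec:background}

\subsection{Bounded cohomology}

A \emph{Banach $\Gamma$-module} is a Banach space $E$ on which the discrete group $\Gamma$ acts by linear isometries.
Put $C^n_b(\Gamma;E)\coloneqq\ell^\infty(\Gamma^n,E)$ with the supremum norm for $n\geq0$, and $C^{-1}_b(\Gamma;E)\coloneqq0$.
The bar differential $\dd=\dd^n:C^{n-1}_b(\Gamma;E)\to C^n_b(\Gamma;E)$ is zero for $n=0$, and otherwise is given by
\begin{multline*}
\dd^nc(\gamma_1,\dots,\gamma_n)=\gamma_1\,c(\gamma_2,\dots,\gamma_n)
+\sum_{i=1}^{n-1}(-1)^ic(\gamma_1,\dots,\gamma_i\gamma_{i+1},\dots,\gamma_n)\\
+(-1)^nc(\gamma_1,\dots,\gamma_{n-1}).
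\end{multline*}
It satisfies $\|\dd^n\|\leq n+1$ and $\dd^{n+1}\dd^n=0$.
The \emph{bounded cohomology} is $H^n_b(\Gamma;E)\coloneqq\Ker\dd^{n+1}/\Imm\dd^n$.
As for any complex of Banach spaces, this quotient is Hausdorff exactly when $\Imm\dd^n$ is closed.

\subsection{Ultraproducts}

Fix a non-principal ultrafilter $\U$ on $\N=\{1,2,\dots\}$.
A property holds for \emph{almost every} $k$ if the set of those $k$ for which it holds belongs to $\U$.
Thus every property either holds for almost every $k$ or fails for almost every $k$.

The \emph{ultraproduct} $\prod_\U B_k$ of Banach spaces $B_k$ is the space of bounded sequences $(b_k)$ with $b_k\in B_k$, modulo those with $\lim_\U\|b_k\|=0$.
It is a Banach space for the norm $\|[b_k]\|\coloneqq\lim_\U\|b_k\|$; see \cite{heinrich}.
Operators $f_k:A_k\to B_k$ with $\sup_k\|f_k\|<\infty$ induce an operator $f_\U:[a_k]\mapsto[f_ka_k]$.

\subsection{Asymptotic cohomology}

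Following \cite{mn}, an \emph{asymptotic Banach $\Gamma$-module} is a sequence $\E=(E_k)_{k\in\N}$ of Banach $\Gamma$-modules.
Write $\dd^n_k$ for the bar differential of $E_k$.
The spaces $\prod_\U C^n_b(\Gamma;E_k)$ and the operators $\dd^n_\U$ form a complex of Banach spaces.
The \emph{asymptotic cohomology} and its \emph{reduced} version are
\[
H^n_a(\Gamma;\E)\coloneqq\Ker\dd^{n+1}_\U/\Imm\dd^n_\U,
\qquad
\bar H^n_a(\Gamma;\E)\coloneqq\Ker\dd^{n+1}_\U/\overline{\Imm\dd^n_\U}.
\]
In the \emph{diagonal} case, where every $E_k$ is the same module $E$, we write $H^n_a(\Gamma;E)$.

\begin{remk}
This bar complex is the one in which the results of \cite{mn} are proved.
It is isomorphic to the complex of invariant homogeneous cochains $[c_k]$, where invariance is understood uniformly in the group element: $\lim_\U\sup_\gamma\|\gamma c_k-c_k\|=0$.
This is invariance under the ultrapower of $\Gamma$, as in \cite{glmr} and \cite[\S2.2]{ffr}.
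\end{remk}

\section{Quantifying exactness}\label{sec:exactness}

In this section, $A\xrightarrow{f}B\xrightarrow{g}C$ are bounded operators between Banach spaces.

\begin{defi}
Let $m\geq1$ be an integer.
The pair $(f,g)$ is \emph{$m$-shrinking} if, for every $b\in B$, there is $a\in A$ such that
\begin{equation}\label{eq:shrink}
\|a\|\leq m\|b\|
\quad\text{and}\quad
\|b-fa\|\leq\left(1-\tfrac1m\right)\|b\|+m\|gb\|.
\end{equation}
\end{defi}

\begin{lemm}[Iteration]\label{lemm:iteration}
If $gf=0$ and $(f,g)$ is $m$-shrinking, then $\Imm f=\Ker g$ and $\Imm g$ is closed.
\end{lemm}

\begin{proof}
Given $b\in B$, set $b_0\coloneqq b$ and $b_{j+1}\coloneqq b_j-fa_j$, where $a_j$ is provided by \eqref{eq:shrink} for $b_j$.
Then $gb_j=gb$ for all $j$, so by induction
\[
\|b_j\|\leq\left(1-\tfrac1m\right)^j\|b\|+m^2\|gb\|.
\]
If $gb=0$, then $b_j\to0$ and $\sum_j\|a_j\|\leq m\sum_j\|b_j\|\leq m^2\|b\|$.
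Hence $b=f\bigl(\sum_ja_j\bigr)$, which proves $\Imm f=\Ker g$.

If $gb\neq0$, then $\|b_j\|\leq2m^2\|gb\|$ for large $j$.
So every $c\in\Imm g$ has a preimage of norm at most $2m^2\|c\|$.
A point of $\overline{\Imm g}$ is the sum of an absolutely convergent series in $\Imm g$.
Lifting the terms in this way gives an absolutely convergent series in $B$, whose sum is a preimage of that point.
\end{proof}

The converse will be needed only for one direction of Theorem B.

\begin{lemm}[Converse]\label{lemm:converse}
If $\Imm f=\Ker g$ and $\Imm g$ is closed, then $(f,g)$ is $m$-shrinking for some $m$.
\end{lemm}

\begin{proof}
Both images are closed.
By the Open Mapping Theorem, there is $K\geq1$ such that every vector $y$ in either image has a preimage of norm at most $K\|y\|$.
Given $b\in B$, choose $r\in B$ with $gr=gb$ and $\|r\|\leq K\|gb\|$.
Then choose $a\in A$ with $fa=b-r$ and $\|a\|\leq K\|b-r\|$.
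Now \eqref{eq:shrink} holds for any integer $m\geq K(1+K\|g\|)$.
\end{proof}

\section{Vanishing of (reduced) asymptotic cohomology}\label{sec:vanishing}

\subsection{The diagonal argument}

\begin{lemm}[Diagonal argument]\label{lemm:diagonal}
Let $A_k\xrightarrow{f_k}B_k\xrightarrow{g_k}C_k$ be uniformly bounded operators between Banach spaces, with $\Ker g_\U\subseteq\overline{\Imm f_\U}$.
Then there is $m$ such that $(f_k,g_k)$ is $m$-shrinking for almost every $k$.
\end{lemm}

\begin{proof}
Suppose instead that, for each $m$, almost every pair $(f_k,g_k)$ fails to be $m$-shrinking.
Let $m_k$ be the largest $m\leq k$ for which $(f_k,g_k)$ is not $m$-shrinking.
It is defined for almost every $k$, and $\lim_\U m_k=\infty$.
Rescaling a counterexample to \eqref{eq:shrink}, we get a unit vector $b_k\in B_k$ such that
\begin{equation}\label{eq:witness}
\|b_k-f_ka\|>1-\tfrac1{m_k}+m_k\|g_kb_k\|
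\qquad\text{whenever }\|a\|\leq m_k.
\end{equation}
Put $b_k\coloneqq0$ where $m_k$ is undefined, and let $b\coloneqq[b_k]$.

Taking $a=0$ in \eqref{eq:witness} gives $\|g_kb_k\|<1/m_k^2$, so $b\in\Ker g_\U$.
On the other hand, any bounded sequence $(a_k)$ satisfies $\|a_k\|\leq m_k$ for almost every $k$, so \eqref{eq:witness} gives $\|b-f_\U[a_k]\|\geq1$.
Thus $b\notin\overline{\Imm f_\U}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem A}

Assertion (iv) says that, for some $m$, the pair $(\dd^n_k,\dd^{n+1}_k)$ is $m$-shrinking for almost every $k$.

\begin{proof}[Proof of Theorem A]
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are immediate, and (i)$\Rightarrow$(iv) is Lemma \ref{lemm:diagonal}.

Assume (iv).
Given $[b_k]\in\prod_\U C^n_b(\Gamma;E_k)$, choose $a_k$ as in \eqref{eq:shrink} for almost every $k$, and put $a_k\coloneqq0$ for the other indices.
The sequence $(a_k)$ is bounded, and taking limits along $\U$ in \eqref{eq:shrink} shows that $(\dd^n_\U,\dd^{n+1}_\U)$ is $m$-shrinking.
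By Lemma \ref{lemm:iteration}, $\Imm\dd^n_\U=\Ker\dd^{n+1}_\U$ and $\Imm\dd^{n+1}_\U$ is closed.
This is (iii).
\end{proof}

\begin{remk}\label{remk:almost}
The modules arising from stability problems in \cite{glmr,ffr} carry only \emph{almost-actions}: maps $\pi_k:\Gamma\to\Isom(E_k)$ into the linear isometries such that
\[
\lim_\U\sup_{\gamma,\gamma'\in\Gamma}\|\pi_k(\gamma)\pi_k(\gamma')-\pi_k(\gamma\gamma')\|=0.
\]
For $n\geq1$, the usual cancellations in the bar complex then leave
\[
\dd^{n+1}_k\dd^n_kc(\gamma_1,\dots,\gamma_{n+1})
=\bigl(\pi_k(\gamma_1)\pi_k(\gamma_2)-\pi_k(\gamma_1\gamma_2)\bigr)c(\gamma_3,\dots,\gamma_{n+1}).
\]
So $\dd^{n+1}_\U\dd^n_\U=0$, although $\dd^{n+1}_k\dd^n_k$ need not vanish.
The proof in \cite{mn} uses the inclusions $\Imm\dd^n_k\subseteq\Ker\dd^{n+1}_k$, while ours uses only $\dd^{n+1}_\U\dd^n_\U=0$.
Hence Theorem A holds for almost-actions, with the same proof.
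\end{remk}

\subsection{Diagonal coefficients}

\begin{proof}[Proof of Theorem B]
By Theorem A, $H^n_a(\Gamma;E)=0$ if and only if the pair $(\dd^n,\dd^{n+1})$ of bar differentials of $E$ is $m$-shrinking for some $m$.
By Lemmas \ref{lemm:iteration} and \ref{lemm:converse}, this happens if and only if $\Imm\dd^n=\Ker\dd^{n+1}$ and $\Imm\dd^{n+1}$ is closed.
\end{proof}

\begin{remk}
For any sequence $\E$ of Banach $\Gamma$-modules with $H^n_a(\Gamma;\E)=0$, Lemma \ref{lemm:iteration} can also be applied in each factor.
For almost every $k$, it shows that $H^n_b(\Gamma;E_k)=0$, and that each coboundary $c$ of degree $n$ or $n+1$ has a primitive of norm at most $2m^2\|c\|$.
Thus the sufficient condition for vanishing in \cite[Proposition 4.4]{mn} is also necessary, whether or not $\E$ is diagonal.
\end{remk}

\section{Low degrees}\label{sec:low}

A sequence $(E_k)$ of Banach spaces is \emph{uniformly convex} if, for each $\varepsilon\in(0,2]$, there is $\delta(\varepsilon)\in(0,1]$ such that, for all $k$, any two vectors of the unit ball of $E_k$ at distance at least $\varepsilon$ have a midpoint of norm at most $1-\delta(\varepsilon)$.
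A single space is uniformly convex if the constant sequence is.
We shall use only the value $\delta\coloneqq\delta(1/2)$.

\subsection{The midpoint of a segment}

\begin{lemm}[Midpoint]\label{lemm:midpoint}
Let $E$ be a uniformly convex Banach $\Gamma$-module.
For every $z\in C^1_b(\Gamma;E)$, there is $v\in E$ such that $\|v\|\leq\frac12\|z\|$ and
\begin{equation}\label{eq:midpoint}
\|z+\dd v\|\leq(1-\delta)\|z\|+\tfrac32\|\dd z\|.
\end{equation}
In particular, $(\dd^1,\dd^2)$ is $m$-shrinking for every integer $m\geq\max\{2,1/\delta\}$.
\end{lemm}

\begin{proof}
If $\|z\|\leq\|\dd z\|$, take $v=0$.
Otherwise, $R\coloneqq\|z\|+\|\dd z\|$ is less than $2\|z\|$, so there is $\sigma\in\Gamma$ with $\|z(\sigma)\|\geq R/2$.
Let $v\coloneqq\frac12z(\sigma)$.

For $\tau\in\Gamma$, the two vectors
\[
z(\tau)\qquad\text{and}\qquad z(\tau)-z(\sigma)=\sigma\,z(\sigma^{-1}\tau)-\dd z(\sigma,\sigma^{-1}\tau)
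\]
have norm at most $R$ and are at distance at least $R/2$.
Their midpoint is $z(\tau)-v$, so $\|z(\tau)-v\|\leq(1-\delta)R$.
For $\gamma\in\Gamma$, the definition of $\dd z(\gamma,\sigma)$ gives
\[
z(\gamma)+\gamma v-v=\tfrac12\bigl(z(\gamma)-v\bigr)+\tfrac12\bigl(z(\gamma\sigma)-v\bigr)+\tfrac12\,\dd z(\gamma,\sigma).
\]
Hence $\|z+\dd v\|\leq(1-\delta)R+\frac12\|\dd z\|$, which implies \eqref{eq:midpoint}.
For the last assertion, take $a=-v$ in \eqref{eq:shrink}.
\end{proof}

\subsection{Vanishing in degree 1 and Hausdorffness in degree 2}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{lemm:midpoint}, all the pairs $(\dd^1_k,\dd^2_k)$ are $m$-shrinking for the same $m$.
This is assertion (iv) of Theorem A in degree $1$.
\end{proof}

\begin{proof}[Proof of Corollary D]
By Lemmas \ref{lemm:midpoint} and \ref{lemm:iteration}, $\Imm\dd^2$ is closed.
\end{proof}

\begin{remk}
The proof of Lemma \ref{lemm:midpoint} uses only that each group element acts as a linear isometry.
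So Theorem C also holds for the almost-actions of Remark \ref{remk:almost}.
\end{remk}

\begin{remk}
In the setting of Corollary D, the proof gives an explicit constant.
Applying \eqref{eq:midpoint} to every element of the coset $z+\Imm\dd^1$ and taking the infimum, we get
\[
\operatorname{dist}(z,\Imm\dd^1)\leq\frac{3}{2\delta}\,\|\dd z\|
\qquad\text{for all }z\in C^1_b(\Gamma;E).
\]
\end{remk}

\end{document}
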